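\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
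\newcommand{\mat}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}

\title[Anticyclotomic Mazur--Tate elements]{Anticyclotomic Mazur--Tate elements of modular forms of arbitrary weight and slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and $f$ a newform of even weight and trivial character whose residual representation is absolutely irreducible. We determine the asymptotic Iwasawa invariants of the Mazur--Tate elements of $f$ along definite anticyclotomic $\Z_p$-extensions. The $\mu$-invariant attains its a priori lower bound, and the $\lambda$-invariant in the $m$-th layer is $c(f)p^m$ plus a periodic term, where $c(f)$ does not depend on the imaginary quadratic field. No condition is imposed on the weight, the slope, the level at $p$, or any $\mu$-invariant. In the cyclotomic tower, we compute the invariants in every layer for a fixed newform of weight at least three, at all but finitely many non-ordinary primes.
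\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and $f=\sum a_nq^n$ a newform of weight $k\ge2$ and level $N$. We regard the $a_n$ as elements of a finite extension $E/\Q_p$, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\F$. The residual representation of $f$ is denoted by $\overline\rho_f$.

The Mazur--Tate elements $\Theta_n(f)$ of \cite{MT} package the twisted $L$-values of $f$ over the layers of the cyclotomic $\Z_p$-extension. At a non-ordinary prime their $\lambda$-invariants are unbounded. Put
\[
q_n=\frac{p^n-1}{p+1}\quad(n\text{ even}),\qquad q_n=\frac{p^n-p}{p+1}\quad(n\text{ odd}).
\]
Building on the weight two case \cite{PW1}, Gajek-Leonard and Lei \cite{GL} proved that
\begin{equation}\label{eq:GL}
\lambda(\Theta_n(f))=(k-1)q_n+\lambda^{\sharp/\flat}(f),\qquad n\gg0,
\end{equation}
when $p\nmid N$, $k\le p$, and the two signed $p$-adic $L$-functions have the same finite $\mu$-invariant. Weight $p+1$ is treated in \cite{GL2}. For larger weights, \cite{PW1,GL} give formulas under a bound on the weight or the slope, assuming that certain $\mu$-invariants vanish.

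One would like a theorem with neither kind of hypothesis. We prove such a theorem for the anticyclotomic Mazur--Tate elements of Bertolini--Darmon \cite{BD} and Chida--Hsieh \cite{CH}. For Theorems~\ref{thmA}--\ref{thmC}, assume that $k$ is even, $f$ has trivial character, and $\overline\rho_f$ is absolutely irreducible. Fix a factorization $N=p^aN^+N^-$ into coprime factors with $p\nmid N^+N^-$, where $N^-$ is a product of an odd number of distinct primes. Let $K$ be an imaginary quadratic field satisfying:

\medskip
\begin{itemize}
\item[\textbf{(def)}] The primes dividing $N^+$ split in $K$, those dividing $N^-$ are inert, and $K\ne\Q(\sqrt{-p})$.
\end{itemize}
\medskip

The prime $p$ may be split, inert or ramified in $K$. Write the ring class group of conductor $p^\infty$ as $\Delta\times\Gamma$, with $\Delta$ finite and $\Gamma\cong\Z_p$. For a character $\psi:\Delta\to\cO^\times$ and $n\gg0$, the Gross points of conductor $p^n$ give an element
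\[
\Theta_n(f/K,\psi)\in\cO[\Gamma/\Gamma^{p^m}],
\]
where $m=m(n)$ differs from $n$ by a constant. As in \cite{PW1}, its $\mu$-invariant has an evident lower bound $\mu_{\min}(f)$ for large $n$. These objects are defined in \S\ref{S:prelim}.

\begin{lthm}[Theorem~\ref{thm:main}]\label{thmA}
There is a rational number $c(f)\in[0,1)$ with the following property. For every $K$ satisfying \textup{\textbf{(def)}}, every $\psi$, and all $n\gg0$,
\begin{align*}
\mu\big(\Theta_n(f/K,\psi)\big)&=\mu_{\min}(f),\\
\lambda\big(\Theta_n(f/K,\psi)\big)&=c(f)\,p^{m}+\lambda_n,
\end{align*}
where $\lambda_n=\lambda_n(f,K,\psi)$ is a periodic function of $n$.
\end{lthm}

This covers all weights and slopes, and forms that are supercuspidal at $p$. The first equality is the counterpart of ``$\mu=0$'' in a setting where there need not be a bounded $p$-adic $L$-function. The number $c(f)$ is given by a finite computation in which $K$ plays no part. Our second result relates it to the Serre weight $k(\overline\rho_f)$.

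\begin{lthm}[Theorems~\ref{thm:small} and \ref{thm:serre}]\label{thmB}\leavevmode
\begin{enumerate}
\item[(i)] Suppose that $p\nmid N$, $a_p\notin\cO^\times$ and $k\le p+1$. There are integers $\lambda^\pm$ such that, for $n\gg0$,
\[
\mu\big(\Theta_n(f/K,\psi)\big)=0,\qquad \lambda\big(\Theta_n(f/K,\psi)\big)=(k-1)q_m+\lambda^{\pm},
\]
the sign being that of $(-1)^m$.
\item[(ii)] Suppose only that $\overline\rho_f|_{G_{\Q_p}}$ is absolutely irreducible. Then $\lambda_n$ depends only on the parity of $n$, and for $j\gg0$,
\[
p^jc(f)\equiv\pm\frac{k(\overline\rho_f)-1}{p+1}\pmod\Z.
\]
\end{enumerate}
\end{lthm}

Part (i) is the anticyclotomic form of \eqref{eq:GL}, with the hypothesis on $\mu$-invariants turned into a conclusion.

If $\chi$ is a faithful character of $\Gamma/\Gamma^{p^m}$, then $\chi(\Theta_n(f/K,\psi))$ is a toric period. By the formulas of Gross and Waldspurger, it is a normalized square root of $L(f/K,\psi\chi,k/2)$; see \cite{CH} for an explicit version. Its valuation cannot in general be read off from $\mu$ and $\lambda$, since $\lambda$ may exceed $\phi(p^m)$. A variant of the argument gets around this.

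\begin{lthm}[Theorem~\ref{thm:val}]\label{thmC}
Suppose that $E/\Q_p$ is unramified. There is a rational number $h(f)$, independent of $K$ and $\psi$, such that for $n\gg0$ and every faithful $\chi$,
\[
\ord_p\chi\big(\Theta_n(f/K,\psi)\big)=h(f)+\frac{b_n}{\phi(p^m)},
\]
where $b_n$ is a periodic function of $n$.
\end{lthm}

In the cyclotomic tower we fall short of Theorem~\ref{thmA}: we do not prove the vanishing of $\mu$-invariants at a fixed prime. That vanishing is known in weight two for $p\le3$ by He--Yan \cite{HY}, and for elliptic curves at large primes by Geng--Zhai \cite{GZ}. In higher weight we obtain the following analogue of the exact formula of Kurihara \cite{Kur}. It is much easier than \cite{GZ}, because $L(f,1)$ is not a central value. Here $f$ may have any character.

\begin{lthm}[Theorem~\ref{thm:cyc}]\label{thmD}
Let $f$ be a newform of weight $k\ge3$. At all but finitely many non-ordinary primes of its coefficient field, we have for every $n\ge0$
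\[
\mu(\Theta_n(f))=0,\qquad \lambda(\Theta_n(f))=(k-1)q_n+\begin{cases}0&n\text{ even},\\k-2&n\text{ odd}.\end{cases}
\]
\end{lthm}

\begin{example}
For $(p,k)=(5,4)$ this formula gives $0,2,12,62,312,1562,\dots$, and for $(p,k)=(7,5)$ it gives $0,3,24,171,1200,\dots$. These are the sequences computed in \cite{GL} for the forms \texttt{27.4.a.b} and \texttt{4.5.b.a}.
\end{example}

\begin{remark}
For ordinary forms, the vanishing of the anticyclotomic $\mu$-invariant is due to Vatsal \cite{Vat} in weight two and to Chida--Hsieh \cite{CH} for $p>k-2$. Pollack--Weston \cite{PW2} treated weight two forms with $a_p=0$. The Iwasawa invariants of Bertolini--Darmon elements are also studied in \cite{ARK}.
\end{remark}

The proofs use no $p$-adic $L$-functions and no mod $p$ multiplicity one theorem. Instead, the $\lambda$-invariant is read off from a uniserial Iwahori module of mod $p$ quaternionic forms. The socles of these modules lie in a finite set and each determines the next, so they are eventually periodic. It then suffices to apply the equidistribution theorem of Cornut--Vatsal \cite{CV} to finitely many socles. Modules of this kind come from the work of Colmez \cite{Col}, Emerton \cite{Eme} and Pa\v{s}k\=unas \cite{Pas1} on representations of $\GL_2(\Q_p)$. The non-vanishing argument of \S\ref{S:CV} is that of Vatsal, applied at arbitrary level at $p$.

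\section{Preliminaries}\label{S:prelim}

\subsection{Quaternionic forms}

Let $B$ be the definite quaternion algebra of discriminant $N^-$ and $R\subset B$ an Eichler order of level $N^+$. Identify $B_p$ with $M_2(\Q_p)$. Hats denote finite ad\`eles. Put
\[
\cU=\prod_{q\ne p}R_q^\times,\qquad \cX=B^\times\backslash\widehat B^\times/\widehat\Q^\times\cU,\qquad G=\PGL_2(\Q_p).
\]
The group $G$ acts on functions on the compact space $\cX$ by $(g\varphi)(x)=\varphi(xg)$. Every open subgroup of $G$ has finitely many orbits on $\cX$. We write
\[
u=\mat1101,\qquad t=\mat p001,\qquad\partial=u-1.
\]
Let $I\subset G$ be the image of the matrices congruent to $\mat1*01$ modulo $p$, and let $I^+$ be its subgroup of upper triangular elements.

Let $r=k-2$, and let $V(A)$ be the module of homogeneous polynomials of degree $r$ in $X,Y$ over a ring $A$, with the action $(gP)(X,Y)=\det(g)^{-r/2}P((X,Y)g)$. The Jacquet--Langlands correspondence attaches to $f$ a newform $\Psi:\widehat B^\times/\widehat\Q^\times\to V(E)^\vee$, unique up to scalar. It is left equivariant under $B^\times$ and right invariant under $\cU$ and $\Gamma_0(p^a)\subset\GL_2(\Z_p)$. For $q\nmid N$, its $T_q$-eigenvalue is $a_qq^{-r/2}$. Define
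\[
\varphi_f:V(E)\to C(\cX,E),\qquad \varphi_f(P)(x)=\langle\Psi(x),x_pP\rangle .
\]
This map is $\Gamma_0(p^a)$-equivariant, hence injective. We scale $\Psi$ so that $\varphi_f(V(\cO))$ lies in $C(\cX,\cO)$ but not in $\varpi C(\cX,\cO)$.

\begin{definition}
Put $F=\varphi_f(X^r)$ and $\mu_{\min}(f)=\min_{x\in\cX}\ord_\varpi F(x)$. Let $v_f$ be the reduction of $\varpi^{-\mu_{\min}(f)}F$ modulo $\varpi$.
\end{definition}

Let $S$ be the space of locally constant functions $\cX\to\F$ on which $T_q$ acts as $a_qq^{-r/2}$ for all $q\nmid Np$. It is a smooth representation of $G$, and $S^I$ is a finite set. We have $uF=F$ and $\mat z001F=z^{r/2}F$ for $z\in\Z_p^\times$. Thus $v_f$ is a nonzero element of $S$ fixed by $I^+$.

Let $\nu:\widehat B^\times\to\{\pm1\}$ be the reduced norm followed by the quadratic character of $\Q(\sqrt{p^*})$, where $p^*=(-1)^{(p-1)/2}p$. We call $H=\widehat\Z^\times\cU'H_p$ a \emph{good level} if $H_p$ is an open subgroup of $1+pM_2(\Z_p)$ and $\cU'\subset\cU$ is an open subgroup with $\Nrd\cU'=\Nrd\cU$. In that case $\Q_{>0}^\times\backslash\widehat\Q^\times/\Nrd H\cong\Z_p^\times/\Z_p^{\times2}$. So the reduced norm and $\nu$ have the same two fibres on $B^\times\backslash\widehat B^\times/H$.

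\begin{lemma}\label{lem:eis}
Let $H$ be a good level. Suppose that $\varphi:B^\times\backslash\widehat B^\times/H\to\F$ satisfies $T_q\varphi=a_qq^{-r/2}\varphi$ for almost all $q$. Then $\varphi=0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\varphi$ is constant on each fibre of $\nu$;
\item[(ii)] $\varphi$ is right invariant under $\SL_2(\Q_q)$ for some prime $q\nmid N^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
By strong approximation, (ii) implies (i). Suppose that (i) holds and $\varphi\ne0$. If $q$ is a square modulo $p$, then $T_q\varphi=(q+1)\varphi$. Let $\omega$ be the mod $p$ cyclotomic character. By Chebotarev's theorem, the restriction of $\overline\rho_f\otimes\omega^{-r/2}$ to $G_{\Q(\sqrt{p^*})}$ has semisimplification $1\oplus\omega$. This restriction is semisimple by Clifford's theorem, so it has nonzero invariants. These form a $G_\Q$-stable subspace on which $G_\Q$ acts through a group of order two, contradicting absolute irreducibility.
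\end{proof}

\subsection{Anticyclotomic Mazur--Tate elements}

Write $\cO_K=\Z[\xi]$, where $\xi$ has trace $\mathsf t$ and norm $\mathsf n$. By \textbf{(def)}, there are an embedding $K\subset B$ and an element $\varsigma\in\widehat B^\times$ such that
\[
\varsigma_q^{-1}\cO_{K,q}\,\varsigma_q\subset R_q\quad(q\ne p),\qquad \varsigma_p^{-1}\xi\varsigma_p=\mat{\mathsf t}1{-\mathsf n}0 .
\]
Put $x_n=\varsigma t^n$. For $1+y\xi\in K_p^\times$ with $y\in\Z_p$, we have
\begin{equation}\label{eq:conj}
(1+y\xi)\,x_n=x_n\begin{pmatrix}1+y\mathsf t&yp^{-n}\\-y\mathsf np^n&1\end{pmatrix}.
\end{equation}
Let $\cG_\infty=K^\times\backslash\widehat K^\times/\widehat\Q^\times\prod_{q\ne p}\cO_{K,q}^\times$. The point $\sigma x_n\in\cX$ is well defined for $\sigma\in\cG_\infty$. For $n\ge1$, the group
\[
H_n=(\Z_p+p^n\cO_{K,p})^\times/\Z_p^\times=\{1+y\xi:y\in p^n\Z_p\}
\]
is isomorphic to $\Z_p$, and $H_n^p=H_{n+1}$. It embeds in $\cG_\infty$, and the quotient $\cG_n$ is the ring class group of conductor $p^n$.

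Fix a decomposition $\cG_\infty=\Delta\times\Gamma$ and a topological generator $\gamma$ of $\Gamma$. Fix $s\ge1$ such that $H_s\subset\Gamma$, say $H_s=\Gamma^{p^\kappa}$. For $n\ge s$ we then have $\cG_n=\Delta\times\Gamma/\Gamma^{p^m}$ with $m=n-s+\kappa$.

The polynomial $P_n=(X^2-\mathsf tp^nXY+\mathsf np^{2n}Y^2)^{r/2}$ is fixed by the matrices in \eqref{eq:conj}. These lie in $\Gamma_0(p^n)$ when $p^n\mid y$, so the following makes sense.

\begin{definition}
For $n\ge\max(a,s)$, define
\[
\Theta_n(f/K,\psi)=\sum_{\sigma\in\Gamma/\Gamma^{p^m}}\sum_{\tau\in\Delta}\psi(\tau)\,\varphi_f(P_n)(\tau\sigma x_n)\cdot\sigma\in\cO[\Gamma/\Gamma^{p^m}].
\]
\end{definition}

Since $P_n\equiv X^r\bmod p^n$, we have
\begin{equation}\label{eq:PF}
\varphi_f(P_n)\equiv F\pmod{p^n}.
\end{equation}

\subsection{Iwasawa invariants}

Put $T=\gamma-1$. For a nonzero $\Theta=\sum_{i<p^m}c_iT^i$ in $\cO[\Gamma/\Gamma^{p^m}]$, the invariant $\mu(\Theta)$ is the minimum of the $\ord_\varpi c_i$, and $\lambda(\Theta)$ is the first index at which it is attained.

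If $g$ acts unipotently on a vector $v$ over $\F$, we write
\[
\ell_g(v)=\dim\F[g]v=\min\{d\ge0:(g-1)^dv=0\}.
\]
The $g$-stable subspaces of $\F[g]v$ form a chain: they are the $\F[g](g-1)^iv$. We let $\gamma$ act on functions on $\Gamma$ by translation.

\begin{lemma}\label{lem:length}
Let $\Theta=\sum_\sigma A(\sigma)\sigma\in\cO[\Gamma/\Gamma^{p^m}]$, and suppose that the reduction $\overline A$ of $A$ is nonzero. Then $\mu(\Theta)=0$ and $\lambda(\Theta)=p^m-\ell_\gamma(\overline A)$.
\end{lemma}
\begin{proof}
Translating $A$ by $\gamma$ multiplies $\Theta$ by $\gamma^{-1}$. So the ideal generated by $\Theta$ in $\F[T]/(T^{p^m})$ has dimension $\ell_\gamma(\overline A)$.
\end{proof}

\section{Mazur--Tate elements of modular forms with arbitrary weights}

In this section we prove Theorems~\ref{thmA} and \ref{thmC}.

\subsection{The sequence of socles}

Let $v\in S$ be a nonzero vector fixed by $I^+$. Since $tut^{-1}=u^p$, we have
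\begin{equation}\label{eq:frob}
t\partial=\partial^pt\quad\text{on }S.
\end{equation}

\begin{definition}
Put $v_0=v$, and define recursively
\[
e_n=\ell_u(tv_n),\qquad v_{n+1}=\partial^{e_n-1}tv_n.
\]
Each $v_n$ is nonzero and fixed by $u$, so $1\le e_n\le p$ by \eqref{eq:frob}. Set
\[
W_n(v)=\F[u]t^nv,\qquad d_n=\dim W_n(v),\qquad c(v)=\sum_{i\ge0}\frac{p-e_i}{p^{i+1}}.
\]
We define $c(f)=c(v_f)$.
\end{definition}

Let $I^{(n)}\subset I$ be the subgroup of elements whose upper right entry is divisible by $p^n$.

\begin{proposition}\label{prop:socle}\leavevmode
\begin{enumerate}
\item[(i)] We have $v_n=\partial^{d_n-1}t^nv$ and $p^n-d_n=\sum_{i<n}(p-e_i)p^{n-1-i}$. Moreover, $W_j(v_n)\subset W_{n+j}(v)$ for all $j\ge0$.
\item[(ii)] For $n\gg0$, the vector $t^nv$ is fixed by $I^{(n)}$, the space $W_n(v)$ is $I$-stable, and $v_n\in S^I$. If $v\in S^I$, this holds for all $n\ge0$.
\item[(iii)] The sequence $(v_n)$ is eventually periodic, and $e_n>1$ for infinitely many $n$. In particular $c(v)\in\Q\cap[0,1)$.
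\end{enumerate}
\end{proposition}
\begin{proof}
(i) We have $d_0=1$. If $v_n=\partial^{d_n-1}t^nv$, then \eqref{eq:frob} gives
\[
t^jv_n=\partial^{p^j(d_n-1)}t^{n+j}v.
\]
This proves the inclusion. Taking $j=1$ gives $d_{n+1}=p(d_n-1)+e_n$ and $v_{n+1}=\partial^{d_{n+1}-1}t^{n+1}v$. Both formulas follow by induction.

(ii) Choose $b\ge1$ such that $v$ is fixed by $\mat10{p^b\Z_p}1$, with $b=1$ if $v\in S^I$. By the Iwahori decomposition, $v$ is fixed by every element of $I$ whose lower left entry is divisible by $p^b$. For $n\ge b-1$ this includes $t^{-n}I^{(n)}t^n$, so $I^{(n)}$ fixes $t^nv$. The powers of $u$ represent $I/I^{(n)}$, so $W_n(v)$ is $I$-stable. As $I$ is pro-$p$, it fixes a nonzero vector of $W_n(v)$. But the $u$-invariants of $W_n(v)$ are $\F v_n$.

(iii) The set $S^I$ is finite and $v_n$ determines $v_{n+1}$, which gives periodicity. Suppose that $e_n=1$ for all $n\ge i$. Then $u$ fixes every $t^jv_i$, so $v_i$ is fixed by $\mat1{\Q_p}01$. Being smooth, it is fixed by $\SL_2(\Q_p)$. This contradicts Lemma~\ref{lem:eis}.
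\end{proof}

\subsection{Non-vanishing on Gross points}\label{S:CV}

We use the following case of \cite[Corollary~2.10]{CV}. It applies because the points $x_n$ lie in a single $B_p^\times$-orbit and have distinct conductors.

\begin{theorem}[Cornut--Vatsal]\label{thm:CV}
Let $H\subset\widehat B^\times$ be a compact open subgroup. Let $\alpha_1,\dots,\alpha_g\in\widehat K^\times$ have $p$-components that are distinct modulo $K^\times\Q_p^\times$. For $n\gg0$, the image of
\[
\widehat K^\times\to(B^\times\backslash\widehat B^\times/H)^g,\qquad\sigma\mapsto(\sigma\alpha_ix_n)_i,
\]
is a union of fibres of the reduced norm map to $(\Q_{>0}^\times\backslash\widehat\Q^\times/\Nrd H)^g$.
\end{theorem}

For $\varphi\in S$, define a locally constant function $A(\varphi):\Gamma\to\F$ by
\[
A(\varphi)(\sigma)=\sum_{\tau\in\Delta}\psi(\tau)\varphi(\tau\sigma x_s).
\]

\begin{proposition}\label{prop:nonvan}
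If $\varphi\in S$ is nonzero, then $A(t^j\varphi)\ne0$ for $j\gg0$.
\end{proposition}
\begin{proof}
For each prime $q\ne p$ ramified in $K$, let $\pi_q$ be a uniformizer of $K_q$. Its class in $\cG_\infty$ has order at most two. Let $\Delta_0\subset\Delta$ be the subgroup generated by these classes.

We claim that if $\tau\in\Delta$ is represented by an id\`ele $\alpha$ with $\alpha_p\in K^\times\Q_p^\times$, then $\tau\in\Delta_0$. We may assume that $\alpha_p=1$. Some power of $\alpha$ lies in $\beta\,\widehat\Q^\times\prod_{q\ne p}\cO_{K,q}^\times$ with $\beta\in K^\times$, and the component at $p$ shows that $\beta\in\Q^\times$. Hence $\alpha_q$ is torsion in $K_q^\times/\Q_q^\times\cO_{K,q}^\times$ for all $q\ne p$. This group is $\Z$, trivial, or generated by $\pi_q$, according as $q$ is split, inert, or ramified. The claim follows. So Theorem~\ref{thm:CV} applies to id\`eles $\alpha_1,\dots,\alpha_g$ representing $\Delta/\Delta_0$.

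Put $w_q=\varsigma_q^{-1}\pi_q\varsigma_q$ and
\[
\varphi^\dagger=\prod_q\big(1+\psi(\pi_q)w_q\big)\varphi,
\]
where $q$ runs over the same primes. For these primes $R_q\cong M_2(\Z_q)$, and $w_q\in R_q$ has determinant of valuation one. The function $\varphi^\dagger$ and the partial products defining it are invariant under an Iwahori subgroup at each $q$, so they have good level. Suppose that the factor at $q$ kills a partial product $\varphi'$ formed from other primes. Then $\varphi'$ is invariant under $R_q^\times$ and $w_qR_q^\times w_q^{-1}$, hence under $\SL_2(\Q_q)$, and so $\varphi'=0$ by Lemma~\ref{lem:eis}. By induction, $\varphi^\dagger\ne0$.

Now suppose that $A(t^j\varphi)=0$, and put $n=s+j$. Then $\sum_\tau\psi(\tau)\varphi(\tau\sigma x_n)$ vanishes for all $\sigma\in\Delta\times\Gamma$. The squarefree products of the $\pi_q$ cover each element of $\Delta_0$ equally often, so
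\[
\sum_{i=1}^g\psi(\alpha_i)\varphi^\dagger(\sigma\alpha_ix_n)=0\qquad\text{for all }\sigma\in\widehat K^\times.
\]
Since $K\ne\Q(\sqrt{p^*})$, the character $\nu$ is nontrivial on $\widehat K^\times$. Thus $\sigma\alpha_1x_n$ meets both fibres of $\nu$. For large $n$, Theorem~\ref{thm:CV} lets us move this point anywhere in its fibre while the other $g-1$ points stay fixed. So $\varphi^\dagger$ is constant on each fibre, contradicting Lemma~\ref{lem:eis}.
\end{proof}

\subsection{Iwasawa invariants of Mazur--Tate elements}

\begin{proposition}\label{prop:key}
Let $v\in S$ be nonzero and fixed by $I^+$, and let $M$ be an eventual period of the lines $\F v_n$. For $n\gg0$, the function $A(t^{n-s}v)$ is nonzero, it factors through $\Gamma/\Gamma^{p^m}$, and
\[
p^m-\ell_\gamma\big(A(t^{n-s}v)\big)-c(v)p^m
\]
depends only on $n$ modulo $M$.
\end{proposition}
\begin{proof}
By \eqref{eq:conj}, conjugation by $x_s$ maps $H_s$ into $I$, and the preimage of $I^{(j)}$ is $H_{s+j}$. This has index $p^j$, so $H_s$ acts transitively on $I/I^{(j)}$. Let $g\in I$ be the image of the generator $\gamma^{p^\kappa}$. Proposition~\ref{prop:socle}(ii) now gives
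\[
W_j(v)=\F[g]t^jv\qquad(j\gg0),
\]
and shows that $A(t^{n-s}v)$ is invariant under $H_n=\Gamma^{p^m}$. The definition of $g$ also gives
\begin{equation}\label{eq:inter}
A\big((g-1)\varphi\big)=(\gamma-1)^{p^\kappa}A(\varphi)\qquad(\varphi\in S).
\end{equation}

For a cyclic module $W=\F[g]\varphi$ on which $A$ is not zero, define
\[
\delta(W)=p^\kappa\dim W-\ell_\gamma(A(\varphi)).
\]
By \eqref{eq:inter}, this does not depend on the generator $\varphi$. A submodule $W'\subset W$ of codimension $i$ is generated by $(g-1)^i\varphi$. If $A$ is not zero on $W'$, then \eqref{eq:inter} gives $\ell_\gamma(A((g-1)^i\varphi))=\ell_\gamma(A(\varphi))-ip^\kappa$, and hence $\delta(W')=\delta(W)$.

Apply Proposition~\ref{prop:nonvan} to the finitely many nonzero $\varphi\in S^I$. We obtain a single $j_0$ such that $A(t^{j_0}\varphi)\ne0$ for all of them. For $j\gg0$, Proposition~\ref{prop:socle} shows that $W_{j_0}(v_{j-j_0})$ is an $I$-stable subspace of $W_j(v)$, and $A$ is not zero on it. Therefore $A(t^jv)\ne0$, and
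\[
\delta(W_j(v))=\delta\big(W_{j_0}(v_{j-j_0})\big)
\]
depends only on $j$ modulo $M$.

Take $j=n-s$, so that $p^m=p^{\kappa+j}$. By Proposition~\ref{prop:socle}(i),
\begin{align*}
p^m-\ell_\gamma(A(t^jv))&=p^\kappa(p^j-d_j)+\delta(W_j(v))\\
&=c(v)p^m-p^\kappa\sum_{i\ge0}\frac{p-e_{j+i}}{p^{i+1}}+\delta(W_j(v)).
\end{align*}
The last two terms depend only on $j$ modulo $M$.
\end{proof}

\begin{theorem}\label{thm:main}
For $n\gg0$ we have $\mu(\Theta_n(f/K,\psi))=\mu_{\min}(f)$ and $\lambda(\Theta_n(f/K,\psi))=c(f)p^m+\lambda_n$. Any eventual period of the lines $\F(v_f)_n$ is a period of $\lambda_n$.
\end{theorem}
\begin{proof}
By \eqref{eq:PF}, for large $n$ the element $\varpi^{-\mu_{\min}(f)}\Theta_n(f/K,\psi)$ is integral, and its coefficients reduce to the function $A(t^{n-s}v_f)$. Apply Lemma~\ref{lem:length} and Proposition~\ref{prop:key}.
\end{proof}

\subsection{Valuations of toric periods}

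\begin{theorem}\label{thm:val}
Suppose that $E/\Q_p$ is unramified. There is $h(f)\in\Q$, independent of $K$ and $\psi$, such that for $n\gg0$ and every faithful character $\chi$ of $\Gamma/\Gamma^{p^m}$,
\[
\ord_p\chi\big(\Theta_n(f/K,\psi)\big)=h(f)+b_n/\phi(p^m),
\]
with $b_n$ periodic in $n$.
\end{theorem}
\begin{proof}
Let $\eta=\mat1{1/p}01$ and $F_1=(\eta-1)F$. We first check that $F_1\ne0$. Otherwise $\langle\Psi(x\eta)-\Psi(x),x_pX^r\rangle=0$ for all $x$. As $\Psi$ is locally constant, varying $x_p$ slightly gives $\eta\Psi=\Psi$. This is impossible: for an additive character of conductor $\Z_p$, the Whittaker function of a newvector is nonzero at $1$, and $\eta$ multiplies that value by a nontrivial root of unity.

Since $\eta^pF=F$, the span $\Q_p[\eta]F_1$ is a line over $\Q_p(\zeta_p)$. Its intersection $\mathcal L$ with $C(\cX,\cO)$ is free of rank one over $\Z_p[\zeta_p]$. Choose a generator $F'$ and write $F_1=\beta F'$ with $\beta\in\Z_p[\zeta_p]$. The reduction $v'$ of $F'$ lies in $S$. It is fixed by $I^+$, because $I^+$ commutes with $\eta$ modulo $\mat1{\Z_p}01$ and so acts on $\mathcal L$ by the same character as on $F$.

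As $p$ is a uniformizer of $\cO$, the module $\mathcal L/p\mathcal L$ embeds in $S$. Hence $\ell_u(tv')=\ell_\eta(v')=p-1$. The first base $p$ digit of $c(v')$ is therefore $1$, and Proposition~\ref{prop:socle}(iii) gives
\begin{equation}\label{eq:small}
c(v')<2/p\le1-1/p.
\end{equation}

For $\Phi\in C(\cX,\cO)$ fixed by $u$, put
\[
\Sigma_n(\Phi)=\sum_{0\le i<p^m}\sum_{\tau\in\Delta}\psi(\tau)\chi(\gamma^i)\Phi(\tau\gamma^ix_n).
\]
Write $\approx$ for equality up to an error whose valuation tends to infinity with $n$, uniformly in $\chi$. By \eqref{eq:conj} and the uniform continuity of $\Phi$, multiplying $\tau\gamma^i$ by an element of $H_n$ changes a summand only by such an error. For $y=p^{n-1}$, the matrix in \eqref{eq:conj} tends to $\eta$. It follows that
\[
\Sigma_n(\eta\Phi)\approx\zeta\,\Sigma_n(\Phi),
\]
where $\zeta=\chi(1+p^{n-1}\xi)^{-1}$ is a primitive $p$-th root of unity. Together with \eqref{eq:PF}, this gives
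\[
(\zeta-1)\,\chi\big(\Theta_n(f/K,\psi)\big)\approx\Sigma_n(F_1)\approx\beta'\,\Sigma_n(F'),
\]
where $\beta'$ is a Galois conjugate of $\beta$.

By Lemma~\ref{lem:length} and Proposition~\ref{prop:key}, $\Sigma_n(F')$ is the value at $\chi$ of an element with $\mu=0$ and $\lambda=c(v')p^m+b_n$, where $b_n$ is periodic. By \eqref{eq:small}, $\lambda<\phi(p^m)$ for large $n$. Since $E$ is unramified, the term in $T^\lambda$ then has strictly the smallest valuation at $\chi$, so $\ord_p\Sigma_n(F')=\lambda/\phi(p^m)$. This is bounded, so the errors do not affect the valuation. The theorem follows with
\[
h(f)=\ord_p\beta+\frac{p\,c(v')-1}{p-1}.\qedhere
\]
\end{proof}

\section{Growth rates and Serre weights}

We now prove Theorem~\ref{thmB}. Throughout this section, $v=v_f$.

\subsection{Small weights}

\begin{theorem}\label{thm:small}
Suppose that $p\nmid N$, $a_p\notin\cO^\times$ and $k\le p+1$. Then $\mu_{\min}(f)=0$, $c(f)=(k-1)/(p+1)$, and $\F v_{n+2}=\F v_n$ for all $n$. Consequently, Theorem~\ref{thmB}(i) holds.
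\end{theorem}
\begin{proof}
As $r\le p-1$, the representation $V(\F)$ of $\GL_2(\Z_p)$ is irreducible. So the reduction $\overline\varphi_f$ is injective, $\mu_{\min}(f)=0$, and $v=\overline\varphi_f(X^r)$. The $T_p$-eigenvalue of $\Psi$ gives, for $P\in V(\cO)$,
\[
\sum_{b=0}^{p-1}u^bt\,\varphi_f\big(P(X,pY-bX)\big)+t^{-1}\varphi_f\big(P(pX,Y)\big)=a_p\varphi_f(P).
\]
Taking $P=Y^r$ and reducing modulo $\varpi$, we get
\[
\sum_{b=0}^{p-1}b^ru^b\,tv=-t^{-1}\overline\varphi_f(Y^r).
\]
The right side is nonzero and fixed by $u$. In $\F[u]/(\partial^p)$, the element $\sum_bb^ru^b$ is a unit times $\partial^{p-1-r}$, by the argument of Lemma~\ref{lem:length}. Hence $e_0=p-r$, and $tv_1$ is a multiple of $\overline\varphi_f(Y^r)$. Since $\partial^rY^r=r!X^r$, we find $e_1=r+1$ and $\F v_2=\F v$. Therefore
\[
c(f)=\frac{rp+(p-1-r)}{p^2-1}=\frac{k-1}{p+1}.
\]
Finally, $q_m-p^m/(p+1)$ depends only on the parity of $m$, so Theorem~\ref{thm:main} gives the last assertion.
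\end{proof}

\subsection{Arbitrary weights}

Put $w=\mat0110$, $\Pi=\mat01p0$ and $\cT=\sum_{b=0}^{p-1}u^bw$. Both $\Pi$ and $\cT$ act on $S^I$. We have $\Pi^2=1$, $t=w\Pi$, and
\[
U_p:=\cT\Pi=\partial^{p-1}t.
\]
Say that a nonzero $\varphi\in S^I$ has \emph{type $j$} if $\mat z001\varphi=z^j\varphi$ for $z\in\Z_p^\times$. Then $\Pi\varphi$, and $\cT\varphi$ if it is nonzero, have type $-j$. We recall two facts about representations of $\GL_2(\F_p)$; see \cite[\S3]{Pas2}. Let $\varphi$ have type $j$.
\begin{enumerate}
\item[(a)] If $2j\not\equiv0\bmod p-1$, then $\cT^2\varphi=0$. Otherwise $\cT^2\varphi=\pm\cT\varphi$.
\item[(b)] If $\cT\varphi=0$, then $\varphi$ generates under $\GL_2(\Z_p)$ a twist of $\Sym^i\F^2$, in which it is the highest weight vector. Here $0\le i\le p-2$ and $i\equiv2j\bmod p-1$.
\end{enumerate}

\begin{theorem}\label{thm:serre}
Suppose that $\overline\rho_f|_{G_{\Q_p}}$ is absolutely irreducible. For $n\gg0$,
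\[
\F v_{n+2}=\F v_n,\qquad e_n+e_{n+1}=p+1,\qquad e_n\equiv\pm\big(k(\overline\rho_f)-1\big)\pmod{p+1}.
\]
Consequently, Theorem~\ref{thmB}(ii) holds.
\end{theorem}
\begin{proof}
After shrinking the tame level, spaces of quaternionic forms commute with reduction modulo $\varpi$. So mod $p$ eigensystems lift to characteristic zero by \cite[Lemme~6.11]{DS}. A nonzero eigenvalue of $U_p$ on $S^I$ would make $\overline\rho_f$ a twist of the residual representation of an ordinary form of weight two. Such a representation is reducible at $p$ by \cite{Wil}. Hence $U_p$ is nilpotent on $S^I$.

Consider $n$ large enough that $v_{n-1}$ lies in $S^I$ and in the periodic part of the sequence. The matrices $\mat z001$ preserve $W_n(v)$ and its $u$-invariants, so $v_n$ has some type $j$. There are two kinds of step.
\begin{itemize}
\item If $U_pv_n\ne0$, then $e_n=p$ and $v_{n+1}=U_pv_n$.
\item If $U_pv_n=0$, then (b) applies to $\Pi v_n$, and $tv_n=w\Pi v_n$ is a lowest weight vector. Hence $\F v_{n+1}=\F\Pi v_n$, $e_n\le p-1$, and $e_n-1\equiv-2j\bmod p-1$.
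\end{itemize}
By nilpotence, we may choose $n$ with $U_pv_n=0$.

Suppose that $U_pv_{n+1}=0$ too. Then $\F v_{n+2}=\F v_n$ and $e_n+e_{n+1}\equiv2\bmod p-1$. The case $e_n=e_{n+1}=1$ is excluded by Proposition~\ref{prop:socle}(iii), so $e_n+e_{n+1}=p+1$.

Suppose instead that $U_pv_{n+1}\ne0$, that is, $\cT v_n\ne0$. If $U_pv_{n-1}$ were zero, we would have $\F v_{n+1}=\F\Pi v_n=\F v_{n-1}$, a contradiction. Thus $v_n=\cT\Pi v_{n-1}$. Now (a) gives $2j\equiv0\bmod p-1$ and $\cT v_n=\pm v_n$. So $\F v_{n+2}=\F v_n$ and $(e_n,e_{n+1})=(1,p)$.

In both cases $S$ contains a twist of $\Sym^{e_n-1}\F^2$. A twist of $\overline\rho_f$ therefore arises from an eigenform of weight $e_n+1\le p$ and level prime to $p$. By \cite[Theorems~2.5 and 2.6]{Edi}, the restriction of this twist to inertia is $\omega_2^{e_n}\oplus\omega_2^{pe_n}$, where $\omega_2$ is a fundamental character of level two. The restriction of $\overline\rho_f$ itself has the same shape, with exponent $k(\overline\rho_f)-1$. As $\omega=\omega_2^{p+1}$, the congruence for $e_n$ follows. The three assertions extend to all larger $n$ by periodicity.

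Finally, for large $n$,
\[
p^nc(f)\equiv\frac{p(p-e_n)+(e_n-1)}{p^2-1}=1-\frac{e_n}{p+1}\pmod\Z.
\]
Together with Theorem~\ref{thm:main}, this gives Theorem~\ref{thmB}(ii).
\end{proof}

\section{Cyclotomic Mazur--Tate elements at large primes}

We finish by proving Theorem~\ref{thmD}. In this section $f$ has any character and weight $k=r+2\ge3$, and $p\nmid N$. We follow the conventions of \cite[\S2]{GL}. Let $\varphi$ be the cohomologically normalized modular symbol of $f$, with the sign chosen so that
\[
[x]:=\varphi(\{\infty\}-\{x\})(0,1)
\]
is an even function of $x\in\Q/\Z$. Then $[0]=\pm L(f,1)/\Omega_f$, where $\Omega_f$ is the corresponding period. Let $\Gamma=1+p\Z_p$ and $\gamma=1+p$. The cyclotomic Mazur--Tate element is
\[
\Theta_n(f)=\sum_{\sigma\in\Gamma/\Gamma^{p^n}}\ \sum_{\tau^{p-1}=1}[\tau\sigma/p^{n+1}]\cdot\sigma .
\]

\begin{theorem}\label{thm:cyc}
Suppose that $3\le k\le p$, $a_p\notin\cO^\times$ and $L(f,1)/\Omega_f\in\cO^\times$. Then for all $n\ge0$ we have $\mu(\Theta_n(f))=0$, and $\lambda(\Theta_n(f))-(k-1)q_n$ equals $0$ for even $n$ and $k-2$ for odd $n$. For a fixed $f$, these hypotheses hold at all but finitely many non-ordinary primes.
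\end{theorem}
\begin{proof}
Work modulo $\varpi$, and put $M_x=\varphi(\{\infty\}-\{x\})$. Invariance under translation and the $T_p$-relation give
\begin{gather}
M_{x+b}(X,Y)=M_x(X,Y+bX)\qquad(b\in\Z),\label{eq:transl}\\
\sum_{b=0}^{p-1}\Big[\frac{x+b}p\Big](Y-bX)^r=*\,M_{px}(1,0)\,X^r.\label{eq:hecke}
\end{gather}
Here and below, $*$ denotes a nonzero constant. For $y\in\Z_p^\times$ put $F_n(y)=[y/p^n]$ and $G_n(y)=M_{y/p^{n-1}}(1,0)$. Both depend only on $y$ modulo $p^n$.

Let $n\ge1$. By \eqref{eq:hecke}, the moments of order less than $r$ of $b\mapsto F_{n+1}(y+bp^n)$ vanish. This function is thus a polynomial on $\F_p$ of degree at most $p-1-r$, whose coefficient in that degree is $*\,G_n(y)$. Since $\gamma^{bp^{n-1}}y\equiv y+byp^n\bmod p^{n+1}$, we obtain
\begin{equation}\label{eq:step}
(\gamma-1)^{(p-1-r)p^{n-1}}F_{n+1}=*\,y^{-r}G_n.
\end{equation}
By \eqref{eq:transl}, $b\mapsto G_n(y+bp^{n-1})$ is a polynomial of degree at most $r$, whose coefficient in degree $r$ is $F_{n-1}(y)$. Hence, for $n\ge2$,
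\[
(\gamma-1)^{(p-1-r)p^{n-1}+rp^{n-2}}F_{n+1}=*\,F_{n-1}.
\]
Sum this over the translates by $\tau$ and apply Lemma~\ref{lem:length}. If $\mu(\Theta_{n-2}(f))=0$, we find that $\mu(\Theta_n(f))=0$ and
\[
\lambda(\Theta_n(f))-\lambda(\Theta_{n-2}(f))=(r+1)(p^{n-1}-p^{n-2})=(k-1)(q_n-q_{n-2}).
\]

It remains to treat $n=0$ and $n=1$. As $r>0$, the coefficient of $Y^r$ in \eqref{eq:hecke} at $x=0$ gives $\Theta_0(f)\equiv-[0]\ne0$. For $n=1$, summing the right side of \eqref{eq:step} over $\tau$ gives
\[
*\sum_{y\in\F_p^\times}y^{-r}M_0(1,y)=*\,[0]\ne0,
\]
because $r<p-1$. This is a constant function, so Lemma~\ref{lem:length} gives $\mu(\Theta_1(f))=0$ and $\lambda(\Theta_1(f))=p-(p-r)=k-2$.

For the last assertion, note that $L(f,1)\ne0$ when $k\ge3$. This follows from the functional equation and the non-vanishing of $L(\bar f,s)$ for $\operatorname{Re}s\ge(k+1)/2$ \cite{JS}. Scale the modular symbol once so that its values lie in the coefficient field of $f$. Their coefficients generate a fractional ideal. Outside finitely many primes this ideal is trivial and $[0]$ is a unit.
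\end{proof}

\begin{thebibliography}{99}
\bibitem{ARK} Abhishek, J.~Ray and P.~K.~Karmakar, \emph{Iwasawa invariants of Bertolini--Darmon theta elements}, arXiv:2605.29783.
\bibitem{BD} M.~Bertolini and H.~Darmon, \emph{Heegner points on Mumford--Tate curves}, Invent. Math. \textbf{126} (1996).
\bibitem{CH} M.~Chida and M.-L.~Hsieh, \emph{Special values of anticyclotomic $L$-functions for modular forms}, J. Reine Angew. Math. \textbf{741} (2018).
\bibitem{Col} P.~Colmez, \emph{Repr\'esentations de $\GL_2(\Q_p)$ et $(\varphi,\Gamma)$-modules}, Ast\'erisque \textbf{330} (2010).
\bibitem{CV} C.~Cornut and V.~Vatsal, \emph{CM points and quaternion algebras}, Doc. Math. \textbf{10} (2005).
\bibitem{DS} P.~Deligne and J.-P.~Serre, \emph{Formes modulaires de poids $1$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{7} (1974).
\bibitem{Edi} B.~Edixhoven, \emph{The weight in Serre's conjectures on modular forms}, Invent. Math. \textbf{109} (1992).
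\bibitem{Eme} M.~Emerton, \emph{On a class of coherent rings, with applications to the smooth representation theory of $\GL_2(\Q_p)$ in characteristic $p$}, preprint, 2008.
\bibitem{GL} R.~Gajek-Leonard and A.~Lei, \emph{Mazur--Tate elements of non-ordinary modular forms with Serre weight larger than two}, Adv. Math. \textbf{502} (2026), 111141.
\bibitem{GL2} R.~Gajek-Leonard and A.~Lei, \emph{A canonical construction of signed $p$-adic $L$-functions for non-ordinary modular forms of weight $\le p+1$}, arXiv:2608.10911.
\bibitem{GZ} Geng and Zhai, \emph{On Greenberg's conjecture for elliptic curves}, arXiv:2612.29268.
\bibitem{HY} W.~He and X.~Yan, \emph{Cusp distribution and $\ell$-divisibility of cyclotomic $L$-values}, arXiv:2612.21606.
\bibitem{JS} H.~Jacquet and J.~Shalika, \emph{A non-vanishing theorem for zeta functions of $\GL_n$}, Invent. Math. \textbf{38} (1976).
\bibitem{Kur} M.~Kurihara, \emph{On the Tate Shafarevich groups over cyclotomic fields of an elliptic curve with supersingular reduction I}, Invent. Math. \textbf{149} (2002).
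\bibitem{MT} B.~Mazur and J.~Tate, \emph{Refined conjectures of the ``Birch and Swinnerton-Dyer type''}, Duke Math. J. \textbf{54} (1987).
\bibitem{Pas2} V.~Pa\v{s}k\=unas, \emph{Coefficient systems and supersingular representations of $\GL_2(F)$}, M\'em. Soc. Math. Fr. \textbf{99} (2004).
\bibitem{Pas1} V.~Pa\v{s}k\=unas, \emph{Extensions for supersingular representations of $\GL_2(\Q_p)$}, Ast\'erisque \textbf{331} (2010).
\bibitem{PW1} R.~Pollack and T.~Weston, \emph{Mazur--Tate elements of nonordinary modular forms}, Duke Math. J. \textbf{156} (2011).
\bibitem{PW2} R.~Pollack and T.~Weston, \emph{On anticyclotomic $\mu$-invariants of modular forms}, Compos. Math. \textbf{147} (2011).
\bibitem{Vat} V.~Vatsal, \emph{Special values of anticyclotomic $L$-functions}, Duke Math. J. \textbf{116} (2003).
\bibitem{Wil} A.~Wiles, \emph{On ordinary $\lambda$-adic representations associated to modular forms}, Invent. Math. \textbf{94} (1988).
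\end{thebibliography}

\end{document}
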